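\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
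\newcommand{\ra}{\rangle}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\numberwithin{equation}{section}

\begin{document}

\title[Easton's theorem for Ramsey-like cardinals]{Easton's theorem for Ramsey-like and strategic Ramsey cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody and Gitman proved that under $\GCH$ an Easton function with a closure point at a Ramsey or strongly Ramsey cardinal can be made the continuum function without changing cofinalities or destroying the large cardinal. We extend this to the $\beta$-iterable and super Ramsey cardinals, to every level of Feng's hierarchy, and to the $\gamma$-Ramsey cardinals $\kappa$ for all $\gamma\leq\kappa$. For strategic $\gamma$-Ramsey cardinals we determine exactly which Easton functions can always be realized. In particular, Easton's theorem holds for strategic $\omega$-Ramsey cardinals, and it consistently fails for strategic $(\omega+1)$-Ramsey cardinals, whichever forcing is used.
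\end{abstract}

\maketitle

\section{Introduction}

Two restrictions on the powers of regular cardinals have been known since the beginning of the last century: the continuum function is monotone, and it obeys K\"onig's inequality. Accordingly, a class function $F$ from the regular cardinals to the cardinals is called an \emph{Easton function} if it is non-decreasing and $\cf(F(\delta))>\delta$ for all $\delta$. Easton~\cite{easton} proved that there are no other restrictions. If $\GCH$ holds, then every such $F$ is \emph{realized} in a cofinality preserving extension, meaning that $2^\delta=F(\delta)$ there for all regular $\delta$.

More must be asked of $F$ if a large cardinal $\kappa$ is to survive. For $\kappa$ to stay inaccessible it must be a \emph{closure point} of $F$, that is, $F(\delta)<\kappa$ for all regular $\delta<\kappa$. For a measurable cardinal this is not enough, since a failure of $\GCH$ at $\kappa$ reflects below $\kappa$. Sufficient conditions on $F$ were found by Menas~\cite{menas} for supercompact cardinals and by Friedman and Honzik~\cite{fh} for strong cardinals. Cody~\cite{codywoodin} showed that closure alone suffices for Woodin cardinals, and Cody and Gitman~\cite{cg} showed that it suffices for Ramsey and strongly Ramsey cardinals. Gitman and Johnstone~\cite{gj} developed lifting methods for Ramsey and several Ramsey-like cardinals and applied them to particular posets, including the canonical forcing of $\GCH$ and, after a preparation, $\Add(\kappa,\theta)$.

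Ramsey and strongly Ramsey cardinals are two points in a long scale. Below the former lie the $\beta$-iterable cardinals~\cite{gitman,gw}. Feng~\cite{feng} strengthened Ramseyness to the $\Pi_\beta$-Ramsey and completely Ramsey cardinals, and Gitman~\cite{gitman} strengthened strong Ramseyness to super Ramseyness. Holy and Schlicht~\cite{hs} and Nielsen and Welch~\cite{nw} defined the $\gamma$-Ramsey and strategic $\gamma$-Ramsey cardinals by filter games of length $\gamma\leq\kappa$. A cardinal $\kappa$ that is $\kappa$-Ramsey is a limit of super Ramsey cardinals~\cite{hs}, and for $\gamma>\omega$ the strategic $\gamma$-Ramsey cardinals are equiconsistent with measurable cardinals~\cite{nw}. We recall the definitions in Section~\ref{sec:cardinals}. This article settles the problem of Easton's theorem for all of these notions.

\begin{main}
Assume $\GCH$ and let $F$ be an Easton function. Let $\nu$ be a regular cardinal such that $F(\delta)=\delta^+$ for all regular $\delta<\nu$; the choice $\nu=\omega$ is always allowed. Then $F$ is realized in a cofinality preserving forcing extension in which every closure point $\kappa>\nu$ of $F$ keeps each of the following properties that it has in the ground model:
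\begin{enumerate}
\item $\beta$-iterable, for any $1\leq\beta\leq\omega_1$; strongly Ramsey; super Ramsey;
\item Ramsey; $\Pi_\beta$-Ramsey, for any $\beta$; completely Ramsey;
\item $\gamma$-Ramsey or normal $\gamma$-Ramsey, for any $\gamma\leq\kappa$;
\item strategic $\gamma$-Ramsey, for any $\gamma\leq\nu$.
\end{enumerate}
\end{main}

\noindent The four parts are Theorems~\ref{th:super}, \ref{th:feng}, \ref{th:gamma} and \ref{th:strategic}. The Ramsey and strongly Ramsey cases are the theorem of Cody and Gitman. The $0$-Ramsey cardinals are the weakly compact ones, which are also treated in~\cite{cg}.

Taking $\nu=\omega$, we see that closure is the only requirement on $F$ in (1)--(3), and in (4) for $\gamma\leq\omega$. For longer strategic games the theorem restricts $F$, and the restriction cannot be removed. For $\gamma\leq\kappa$, say that $F$ is \emph{$\gamma$-flat at $\kappa$} if $F(\delta)=\delta^+$ for all regular $\delta<\gamma$ and, in case $\gamma=\kappa$, also $F(\kappa)=\kappa^+$.

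\begin{theorem}\label{th:sharp}\
\begin{enumerate}
\item Assume $\GCH$. If $\kappa$ is a strategic $\gamma$-Ramsey closure point of an Easton function $F$ that is $\gamma$-flat at $\kappa$, then $F$ is realized in a cofinality preserving extension in which $\kappa$ is strategic $\gamma$-Ramsey.
\item If a measurable cardinal is consistent, then there is a model of $\GCH$ with a strategic $\kappa$-Ramsey cardinal $\kappa$ such that the following holds for all $\gamma\leq\kappa$. In every cofinality preserving extension in which $\kappa$ is strategic $\gamma$-Ramsey, the continuum function is $\gamma$-flat at $\kappa$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:sharp}. In the model of (2), for example, any cofinality preserving forcing that violates the Continuum Hypothesis destroys the strategic $(\omega+1)$-Ramseyness of $\kappa$. The large cardinal hypothesis of (2) is optimal, by the equiconsistency quoted above. The obstruction differs from the one at a measurable cardinal, because flatness is not a consequence of the large cardinal property. In a model of Holy and Schlicht~\cite{hs}, a strategic $\kappa$-Ramsey cardinal $\kappa$ is the first failure of $\GCH$; see also Benhamou and Goldberg~\cite{bg} on filter games when $2^\kappa>\kappa^+$.

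Our starting point is the idea of Cody and Gitman, who were following Levinski~\cite{levinski}, of copying the Cohen subsets of $\kappa$ piece by piece into stage $\kappa$ of the image iteration. They do this for one embedding of a specially chosen model. We do the copying at each $\alpha<\kappa$ separately, before any ultrafilter has been chosen. This produces sets $T_s\of\kappa$ in the extension such that an ultrafilter from the ground model is lifted simply by adjoining them. As these sets do not depend on the ultrafilter, they can be used throughout a game, or throughout an induction on Feng's ideals.

\section{Ramsey-like cardinals}\label{sec:cardinals}

All the properties in the Main Theorem imply weak compactness, so we assume throughout that $\kappa$ is Mahlo. A \emph{weak $\kappa$-model} is a set $M\models\ZFC^-$ of size $\kappa$ with $\kappa+1\of M$. Ours will be either transitive or elementary in some $H_\theta$. It is a \emph{$\kappa$-model} if $M^{<\kappa}\of M$. An \emph{$M$-ultrafilter} is an ultrafilter $U$ on $P(\kappa)\cap M$ containing the tails of $\kappa$, such that every regressive function on $\kappa$ in $M$ is constant on a set in $U$. We call $U$
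\begin{itemize}
\item \emph{good} if the ultrapower of $M$ by $U$ is well-founded;
\item \emph{weakly amenable} if $\{\xi\mid X_\xi\in U\}\in M$ for every $\la X_\xi\mid\xi<\kappa\ra\in M$;
\item \emph{fully normal} if every $\kappa$-sequence from $U$, whether or not it is in $M$, has stationary diagonal intersection.
\end{itemize}
The last property is called normality in~\cite{hs,nw}. It implies that any fewer than $\kappa$ members of $U$ have a common point, and hence that $U$ is good.

A weakly amenable $U$ has weakly amenable powers $U^n$ on $\kappa^n$, where $X\in U^{n+1}$ if and only if $\{\alpha\mid\{\vec\xi\mid(\alpha,\vec\xi)\in X\}\in U^n\}\in U$. The $\beta$-th iterated ultrapower of $M$ is the direct limit of the ultrapowers by $U^{|a|}$ for finite $a\of\beta$; see~\cite{kunen} and~\cite[\S19]{kanamori}.

\begin{definition}[\cite{gitman,gw}]
Suppose every $A\of\kappa$ belongs to a transitive weak $\kappa$-model $M$ with a weakly amenable $M$-ultrafilter $U$. Then $\kappa$ is \emph{$\beta$-iterable} if $U$ can always be chosen to have $\beta$ many well-founded iterates, \emph{strongly Ramsey} if $M$ can always be chosen to be a $\kappa$-model, and \emph{super Ramsey} if $M$ can always be chosen to be a $\kappa$-model elementary in $H_{\kappa^+}$.
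\end{definition}

\begin{definition}[\cite{feng}]
For an ideal $\cI$ on $\kappa$, define $\cR(\cI)$ as follows. A set $S\of\kappa$ is \emph{not} in $\cR(\cI)$ if every $A\of\kappa$ belongs to a transitive weak $\kappa$-model $M$ with a weakly amenable $M$-ultrafilter $U$ such that $S\in U$ and no countable intersection of members of $U$ is in $\cI$. Let
\[
\cI_{-2}=[\kappa]^{<\kappa},\qquad \cI_{-1}=\NS_\kappa,\qquad \cI_n=\cR(\cI_{n-2})\quad(n<\omega),
\]
let $\cI_{\beta+1}=\cR(\cI_\beta)$ for $\beta\geq\omega$, and take unions at limits. Then $\kappa$ is \emph{$\Pi_\beta$-Ramsey} if $\kappa\notin\cI_\beta$, and \emph{completely Ramsey} if this holds for all $\beta$.
\end{definition}

Feng defined $\cR$ by partition relations. On these ideals the two definitions agree, by work of Mitchell~\cite{mitchell} and of Sharpe and Welch~\cite{sw}; see~\cite[\S2]{codyref} and~\cite[Theorem~7.4]{ch}. The $\Pi_0$-Ramsey cardinals are the Ramsey cardinals.

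\begin{definition}[\cite{hs,nw}]
Let $\gamma\leq\kappa$ and let $\theta>\kappa$ be regular. The game $\cG^\theta_\gamma(\kappa)$ has a round for each $i\leq\gamma$. If $i$ is zero or a successor, Player~I plays a weak $\kappa$-model $M_i\prec H_\theta$ including the earlier models, and Player~II answers with an $M_i$-ultrafilter $U_i$ including her earlier answers. If $i$ is a limit, $M_i$ and $U_i$ are the unions of the earlier ones. Player~II wins if she completes all rounds with $U_i$ fully normal for $i<\gamma$ and $U_\gamma$ good.

The cardinal $\kappa$ is \emph{$\gamma$-Ramsey} if for no $\theta$ does Player~I have a winning strategy, and \emph{strategic $\gamma$-Ramsey} if for every $\theta$ Player~II has one. \emph{Normal $\gamma$-Ramsey} is defined like $\gamma$-Ramsey, with $U_\gamma$ also required to be fully normal.
\end{definition}

We need one familiar observation; compare~\cite[\S2]{cg}.

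\begin{lemma}\label{le:shrink}
Let $M$ be a transitive weak $\kappa$-model with $V_\kappa\in M$, and let $U$ be a good weakly amenable $M$-ultrafilter.
\begin{enumerate}
\item $H_{\kappa^+}^M=H_{\kappa^+}^N$ for some transitive $N\models\ZFC$.
\item Every element of $H_{\kappa^+}^M$ belongs to a transitive weak $\kappa$-model $M'\prec H_{\kappa^+}^M$ which is the union of countably many of its own elements, and for which $U\cap M'$ is weakly amenable. An iterate of $(M',U\cap M')$ is well-founded if the corresponding iterate of $(M,U)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the ultrapower map and $N=j(V_\kappa)$. By weak amenability, $M$ and $N$ have the same subsets of $\kappa$, which gives (1). For (2), choose transitive $M_n\prec H_{\kappa^+}^N$, each of size $\kappa$ in $N$, with $\kappa$ and the given element in $M_0$ and with $M_n,U\cap M_n\in M_{n+1}$. Let $M'=\bigcup_nM_n$. Since $(U\cap M')^n=U^n\cap M'$, the ordinals of an iterate of $M'$ embed into those of the corresponding iterate of $M$.
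\end{proof}

\section{Forcing preliminaries}\label{sec:forcing}

\subsection{The iteration}
Assume $\GCH$ and fix $F$ and $\nu$ as in the Main Theorem. For regular $\delta$ and a set $z$ of ordinals, $\Add(\delta,z)$ consists of the partial functions from $z\times\delta$ to $2$ of size less than $\delta$.

Let $\P$ be the Easton support iteration of length $\ORD$ that acts at $\eta=\nu$ and at the cardinals $\eta>\nu$ that are closure points of $F$. At such a stage it forces with the Easton support product of the posets $\Add(\delta,F(\delta))$, where $\delta$ ranges over the regular cardinals $\geq\eta$ below the next closure point. This is the iteration of Menas, started at $\nu$. Apart from its starting point and the choice of break points, it is the one used in~\cite{cg}. It preserves cofinalities and realizes $F$; see~\cite{menas,fh,cg}.

The forcing $\P$ is ${<}\nu$-closed. If $\nu=\omega$, it is the product of a ccc poset and a countably closed one, followed by countably closed forcing, and so it is proper. In either case, every countable set of ground model objects in the extension is covered by a countable set in the ground model.

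Let $G\of\P$ be generic. If $\alpha>\nu$ is a Mahlo closure point, then $\P_\alpha\of V_\alpha$ has the $\alpha$-cc, and
\[
\B_\alpha=\P_\alpha*\dot{\Add}(\alpha,F(\alpha))
\]
is an $\alpha^+$-cc complete suborder of $\P_{\alpha+1}$. Let $K_\alpha:F(\alpha)\times\alpha\to2$ be the function added by its second factor.

Fix a Mahlo closure point $\kappa>\nu$. Let $\lambda=F(\kappa)$, and let $I$ be the set of Mahlo closure points between $\nu$ and $\kappa$. For $z\of\lambda$ put
\[
\A(z)=\P_\kappa*\dot{\Add}(\kappa,z),\qquad G(z)=G\cap\A(z).
\]
Each $\A(z)$ is a complete suborder of $\A(\lambda)=\B_\kappa$. By the chain condition, we may and do take the second coordinates of its conditions to be nice names of size less than $\kappa$.

Let $\alpha>\nu$ be a Mahlo closure point, and let $\R$ be either some $\P_\eta$ with $\eta>\alpha$, or, if $\alpha<\kappa$, some $\A(z)$. A condition of $\R$ is \emph{$\alpha$-pure} if its $\B_\alpha$-part is trivial. Every condition can be written as $a\wedge t$ with $a\in\B_\alpha$ and $t$ being $\alpha$-pure. The following is a form of Easton's lemma.

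\begin{lemma}\label{le:pure}\
\begin{enumerate}
\item A descending sequence of $\alpha$-pure conditions of length less than $\alpha^+$ has an $\alpha$-pure lower bound.
\item If $t$ is $\alpha$-pure and $\dot\beta_\xi$ for $\xi<\alpha$ are $\R$-names for ordinals, then there are an $\alpha$-pure $t'\leq t$ and maximal antichains $A_\xi\of\B_\alpha$ such that $a\wedge t'$ decides $\dot\beta_\xi$ for all $a\in A_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rest of the product at stage $\alpha$ is ${\leq}\alpha$-closed in $V^{\P_\alpha}$, and each later iterand is forced to be ${\leq}\alpha$-closed. A union of $\alpha$ many Easton supports above $\alpha$ is an Easton support. So lower bounds can be formed coordinate by coordinate, proving (1).

For (2), suppose $r\leq a\wedge t$, and let $a'$ be the $\B_\alpha$-part of $r$. Define a pure $t'$ whose entry at each stage $\eta$ is a name for the entry of $r$ if $r\restrict\eta$ is in the generic filter, and for the entry of $t$ otherwise. Then $t'\leq t$ and $a'\wedge t'\leq r$. Using this and (1), choose recursively pairwise incompatible $a_\iota$ and descending pure $t_\iota$ such that $a_\iota\wedge t_\iota$ decides $\dot\beta_0$, until the antichain is maximal. This takes fewer than $\alpha^+$ steps. Take a lower bound, and treat the other names in turn.
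\end{proof}

A \emph{function name} is a $\kappa$-sequence $\dot f$ of maximal antichains of $\A(\lambda)$, with an ordinal attached to each member of each antichain. It denotes a function $f:\kappa\to\ORD$ in the extension. By the $\kappa^+$-cc, it is an $\A(z)$-name for some $z$ of size $\kappa$. Lemma~\ref{le:pure} with $\alpha=\kappa$ gives the following.

\begin{corollary}\label{co:names}
If $t\in\P_\eta$ is $\kappa$-pure and $\dot X$ names a set of at most $\kappa$ functions from $\kappa$ to $\theta$, then there are a $\kappa$-pure $t'\leq t$ and a set $x$ of at most $\kappa$ function names, with values below $\theta$, such that $t'$ forces every member of $\dot X$ to have a name in $x$.
\end{corollary}

By density, every such set of functions in $V[G]$ has such a set of names $x\in V$. In particular, $V[G]$ and $V[G(\lambda)]$ have the same $\kappa$-sequences of ordinals.

\subsection{Schemes}
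For $\alpha\in I$, let $\A_\alpha(z)$ consist of those $(p,\dot q)\in\A(z)$ for which $p\in\P_\alpha$ and $\dot q$ is a nice $\P_\alpha$-name of size less than $\alpha$ for an element of $\Add(\alpha,z)$. This suborder is equivalent to $\P_\alpha*\dot{\Add}(\alpha,z)$, but in general it is not a complete suborder of $\A(z)$. An injection $e:z\to F(\alpha)$ induces a complete embedding
\[
e:\A_\alpha(z)\to\B_\alpha,
\]
which relabels the coordinates of $\dot q$ and moves it from stage $\kappa$ to stage $\alpha$.

A \emph{filtration} of $z$ is a continuous $\of$-increasing sequence $\la z_\alpha\mid\alpha<\kappa\ra$ with union $z$ and $|z_\alpha|\leq|\alpha|+\omega$. Given a filtration and an enumeration $\la a_\iota\mid\iota<\kappa\ra$ of $\A(z)$, there is a club such that
\begin{equation}\label{eq:club}
\A_\alpha(z_\alpha)=\{a_\iota\mid\iota<\alpha\}\quad\text{for all $\alpha\in I$ in the club.}
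\end{equation}
This is because each member of $\A_\alpha(z_\alpha)$ involves only $\P_\beta$ and $z_\beta\times\beta$ for some $\beta<\alpha$, and for each $\beta$ there are fewer than $\kappa$ such conditions.

\begin{definition}
A \emph{scheme} $s\in V$ consists of a set $z\of\lambda$ with a filtration $\la z_\alpha\mid\alpha<\kappa\ra$, a set $S\of I$ called its \emph{domain}, and, for each $\alpha\in S$, an injection $e_\alpha:z_\alpha\to F(\alpha)$ and an $\alpha$-pure condition $t_\alpha\in\A(z)$ which forces
\begin{equation}\label{eq:copy}
\dot K_\kappa(\zeta,\xi)=\dot K_\alpha(e_\alpha(\zeta),\xi)\quad\text{for all $\zeta\in z_\alpha$ and $\xi<\alpha$.}
\end{equation}
In $V[G]$ we let $T_s=\{\alpha\in S\mid t_\alpha\in G\}$. We write $s'\leq s$ if $z'\supseteq z$, $S'\of S$, and $e'_\alpha\supseteq e_\alpha$ and $t'_\alpha\leq t_\alpha$ for all $\alpha\in S'$.
\end{definition}

Thus $s'\leq s$ implies $T_{s'}\of T_s$. Restricting the domain of $s$ to $S\cap B$ gives a scheme $s\restrict B$ with $T_{s\restrict B}=T_s\cap B$. The \emph{trivial scheme} has $z=\emptyset$, $S=I$, and all $t_\alpha$ trivial. By \eqref{eq:copy}, if $\alpha\in T_s$, then
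\begin{equation}\label{eq:transfer}
a\in G\iff e_\alpha(a)\in G\qquad\text{for all }a\in\A_\alpha(z_\alpha).
\end{equation}
In particular, $G\cap\A_\alpha(z_\alpha)$ is $V$-generic for $\A_\alpha(z_\alpha)$ whenever $\alpha\in T_s$.

\begin{lemma}\label{le:bound}
Let $J\of\kappa$ and let $\la s^k\mid k\in J\ra\in V$ be a descending sequence of schemes with domains $S^k$. Then there is a scheme $s$ with domain
\[
S=\{\alpha\in I\mid\alpha\in S^k\text{ for all }k\in J\cap\alpha\}
\]
such that $s\restrict(S\setminus(k+1))\leq s^k$ for all $k\in J$.
\end{lemma}

\begin{proof}
The sets $z_\alpha=\bigcup_{k\in J\cap\alpha}z^k_\alpha$ form a filtration of $z=\bigcup_kz^k$. For $\alpha\in S$, let $e_\alpha=\bigcup_{k\in J\cap\alpha}e^k_\alpha$, and let $t_\alpha\in\A(z)$ be an $\alpha$-pure lower bound of the $t^k_\alpha$ for $k\in J\cap\alpha$.
\end{proof}

\begin{definition}
A scheme $s$ \emph{reads} a function name $\dot f$ if there are functions $d_\alpha$, for all sufficiently large $\alpha\in S$, such that $d_\alpha$ maps a maximal antichain of $\A_\alpha(z_\alpha)$ into the ordinals and it is forced that
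\[
f(\alpha)=d_\alpha(a)\quad\text{whenever $\alpha\in T_s$ and $a\in G\cap\dom(d_\alpha)$.}
\]
The sequence of the $d_\alpha$ is a \emph{reading} of $\dot f$. A reading of a set of names is a choice of a reading for each of its members.
\end{definition}

\begin{lemma}\label{le:read}
Let $s$ be a scheme and $x$ a set of at most $\kappa$ function names. Then some $s'\leq s$ with the same domain reads every name in $x$. Its set $z'$ can be made to include any given $\kappa$ many elements of $\lambda$.
\end{lemma}

\begin{proof}
Let $x=\{\dot f_\xi\mid\xi<\kappa\}$. Since $\lambda>\kappa$, there are disjoint sets $w,w'\of\lambda\setminus z$ of size $\kappa$ such that $z\cup w$ contains the given elements and every $\dot f_\xi$ is an $\A(z\cup w)$-name. Enumerate $w$ and $w'$ in type $\kappa$, and let $w_\alpha$ and $w'_\alpha$ consist of their first $\alpha$ elements. Put $z'_\alpha=z_\alpha\cup w_\alpha\cup w'_\alpha$. We treat each $\alpha\in S$ in three steps.

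First, as $F(\alpha)>\alpha$, we can extend $e_\alpha$ to an injection $e:z_\alpha\cup w_\alpha\to F(\alpha)$. Add to the last coordinate of $t_\alpha$ a name for the function $(\zeta,\xi)\mapsto K_\alpha(e(\zeta),\xi)$ on $w_\alpha\times\alpha$. This function has size less than $\kappa$ and $t_\alpha$ does not mention $w$, so the result is an $\alpha$-pure condition $t\in\A(z\cup w)$.

Second, apply Lemma~\ref{le:pure} in $\A(z\cup w)$ to obtain an $\alpha$-pure $t^*\leq t$ and maximal antichains $A_\xi\of\B_\alpha$, for $\xi<\alpha$, such that $b\wedge t^*$ decides $\dot f_\xi(\alpha)$ for all $b\in A_\xi$.

Third, these antichains mention at most $\alpha$ many coordinates in $F(\alpha)$. Extend $e$ to an injection $e'_\alpha:z'_\alpha\to F(\alpha)$ whose range contains all of them. Since $t^*$ does not mention $w'$, we can extend it as in the first step to an $\alpha$-pure $t'_\alpha\in\A(z')$ that forces \eqref{eq:copy} for $e'_\alpha$.

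This defines $s'$. For $\xi<\alpha$, the preimage of $A_\xi$ under $e'_\alpha$ is a maximal antichain of $\A_\alpha(z'_\alpha)$. For $a$ in this antichain, let $d_{\xi,\alpha}(a)$ be the value of $\dot f_\xi(\alpha)$ decided by $e'_\alpha(a)\wedge t^*$. By \eqref{eq:transfer}, this is a reading of $\dot f_\xi$.
\end{proof}

\begin{lemma}\label{le:positive}
Let $s$ be a scheme with domain $S$. If $S$ is unbounded in $\kappa$, then so is $T_s$. If $S$ is stationary in $V$, then $T_s$ is stationary in $V[G]$.
\end{lemma}

\begin{proof}
It is enough to consider $V[G(\lambda)]$. Let $a\in\A(\lambda)$, and let $a_0\in\A(z)$ be its restriction to the coordinates in $z$. For all sufficiently large $\alpha\in S$ we have $a_0\in\A_\alpha(z_\alpha)$. By \eqref{eq:transfer}, the condition $e_\alpha(a_0)\wedge t_\alpha\in\A(z)$ then forces $a_0\in\dot G$, so it is compatible with $a$. Thus $a$ is compatible with $t_\alpha$ for all sufficiently large $\alpha\in S$, and the first claim follows by density.

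Now let $S$ be stationary and let $\dot C$ be a nice name for a club. By Lemma~\ref{le:read} we may assume that $\dot C$ is an $\A(z)$-name. By \eqref{eq:club} and a closure argument, there are arbitrarily large $\alpha\in S$ such that, for every $\xi<\alpha$, the conditions in $\A_\alpha(z_\alpha)$ that force a particular ordinal in $(\xi,\alpha)$ into $\dot C$ are dense in $\A_\alpha(z_\alpha)$. For such $\alpha$, the condition $t_\alpha$ forces that $G$ meets all these dense sets, and therefore that $\alpha\in\dot C\cap T_s$. If $\alpha$ is large enough, $t_\alpha$ is compatible with $a$.
\end{proof}

\subsection{Lifting ultrafilters}
Call a weak $\kappa$-model $M\in V$ \emph{suitable} if $V_\kappa,F\restrict\kappa\in M$ and either $M\prec H_\Theta$ for some $\Theta$, or $M$ is transitive and $M=H_{\kappa^+}^M$. If $z\of\lambda$ has size at most $\kappa$ in $M$, then $M$ computes $\A(z)$ and the $\A_\alpha(z)$ correctly, since an enumeration of $z$ identifies them with subsets of $V_\kappa$. Every $M$-ultrafilter $U$ contains $I$, because $\kappa$ is a Mahlo closure point in the ultrapower.

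If the domain of a scheme $s$ is in $U$, let $U[s]$ be the filter on $\kappa$ generated in $V[G]$ by $U\cup\{T_s\}$. It is a proper filter, by Lemma~\ref{le:positive} applied to $s\restrict B$ for $B\in U$.

\begin{lemma}\label{le:capture}
Let $M$ be suitable, $U\in V$ an $M$-ultrafilter, and $s\in M$ a scheme with domain in $U$. Suppose $\la d_\alpha\ra\in M$ is a reading of $\dot f$ by $s$. For $a\in\A(z)$ let
\[
B_a=\{\alpha\mid a\in\dom(d_\alpha)\},
\]
and let $g_a(\alpha)=d_\alpha(a)$ for $\alpha\in B_a$ and $g_a(\alpha)=0$ otherwise. Then there is $a\in G(z)$ with $B_a\in U$. For any such $a$, the function $f$ agrees with $g_a\in M$ on the set $B_a\cap T_s\in U[s]$.
\end{lemma}

\begin{proof}
It suffices to show that $\{a\mid B_a\in U\}$ is predense in $\A(z)$. Given $b\in\A(z)$, choose in $M$, for all sufficiently large $\alpha\in S$, a member of $\dom(d_\alpha)$ compatible with $b$. By \eqref{eq:club}, applied in $M$, the index of this member is less than $\alpha$ for $U$-almost all $\alpha$. Hence a single $a$ is chosen on a set in $U$. This $a$ is compatible with $b$, and $B_a\in U$.
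\end{proof}

\begin{lemma}\label{le:lift}
Let $U$ be an $M$-ultrafilter. In $V[G]$, let $\cF\supseteq U$ be a proper filter on $\kappa$, and let $M'$ be a weak $\kappa$-model such that every $f:\kappa\to\ORD$ in $M'$ agrees with a function in $M$ on a set in $\cF$.
\begin{enumerate}
\item $\cF\cap M'$ is an $M'$-ultrafilter, and it is good if $U$ is good.
\item If $U\in V$ is fully normal in $V$ and $\cF\of U[s]$ for a scheme $s$ with domain in $U$, then $\cF\cap M'$ is fully normal in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cF$ is proper, $\cF\cap M=U$. Modulo $\cF$, a characteristic function or a regressive function in $M'$ therefore equals such a function in $M$, and so is constant. Likewise, a sequence of functions from $M'$ descending modulo $\cF$ yields a sequence from $M$ descending modulo $U$. This proves (1).

For (2), let $\la B_\xi\mid\xi<\kappa\ra\in V$ enumerate $U$, and let $B$ be its diagonal intersection. Then $B$ is stationary and a tail of it lies in the domain of $s$. So $B\cap T_s$ is stationary in $V[G]$ by Lemma~\ref{le:positive}. Given sets $X_\xi\in\cF$ for $\xi<\kappa$, choose $h:\kappa\to\kappa$ with $X_\xi\supseteq B_{h(\xi)}\cap T_s$. Their diagonal intersection contains every point of $B\cap T_s$ that is closed under $h$.
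\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We keep the notation of Section~\ref{sec:forcing}.

\subsection{Transitive models}
The properties in parts (1) and (2) depend only on $H_{\kappa^+}$, so here we may work in $V[G(\lambda)]$. A permutation of $\lambda$ in $V$ induces an automorphism of $\A(\lambda)$. Applying it at once to the generic filter, to names and to schemes changes neither the extension, nor the values of the names, nor the sets $T_s$. We may therefore assume that a given scheme and a given nice name for a subset of $\kappa$ use only coordinates below $\kappa$. They can then be coded, along with $V_\kappa$ and $F\restrict\kappa$, by one subset of $\kappa$.

For a transitive suitable $M$ we have $\ORD\cap M<\kappa^+\leq\lambda$, and we put
\[
M^*=\bigcup_{\delta\in\ORD\cap M}M[G(\delta)].
\]

\begin{lemma}\label{le:transitive}
In $V$, let $M$ be transitive and suitable, $U$ a good weakly amenable $M$-ultrafilter, and $s\in M$ a scheme with domain in $U$. Assume that either \textup{(a)} $M$ is the union of countably many of its elements, or \textup{(b)} $M$ is a $\kappa$-model. Then $V$ has a descending sequence of schemes $s^k\leq s$ with domains in $U$, such that the following hold for $U^*=M^*\cap\bigcup_kU[s^k]$.
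\begin{enumerate}
\item $M^*$ is a transitive weak $\kappa$-model, and in case \textup{(b)} a $\kappa$-model, in $V[G]$.
\item If $M\prec H_{\kappa^+}^V$, then $M^*\prec H_{\kappa^+}^{V[G]}$.
\item $U^*$ is a weakly amenable $M^*$-ultrafilter and $T_s\in U^*$.
\item An iterate of $(M^*,U^*)$ is well-founded if the corresponding iterate of $(M,U)$ is.
\end{enumerate}
In case \textup{(a)} the sequence has length $\omega$, and each $s^k$ has the same domain as $s$.
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{le:shrink}, $M=H_{\kappa^+}^N$ for a transitive $N\models\ZFC$. The poset $\A(\kappa^+)^N$ is the union of the $\A(\delta)$ for $\delta\in\ORD\cap M$. By the $\kappa^+$-cc in $N$, each of its maximal antichains in $N$ is a maximal antichain of one of these $\A(\delta)$, and so is met by $G$. Thus $G$ induces an $N$-generic filter, and $M^*$ is the $H_{\kappa^+}$ of the resulting extension of $N$. Hence $M^*\models\ZFC^-$.

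In case (b), a sequence of fewer than $\kappa$ elements of $M^*$ has all its terms in one $M[G(\delta)]$. A sequence of names in $M$ for them belongs to $V[G\cap\P_\kappa]$. By the $\kappa$-cc, its range is covered by a subset of $M$ of size less than $\kappa$ in $V$, which is an element of $M$. The sequence of names is then coded by a bounded subset of $\kappa$, so it belongs to $M[G(\delta)]$, as does the original sequence.

(2) Every element of $H_{\kappa^+}^{V[G]}$ has an $\A(\lambda)$-name built from at most $\kappa$ conditions and subnames. Such a name, or any condition, can be moved into $H_{\kappa^+}^V$ by a permutation of $\lambda$ that fixes a prescribed $\delta<\kappa^+$ pointwise. Consider the relation
\[
a\Vdash_{\A(\lambda)}\text{``}H_{\kappa^+}\models\varphi(\vec\sigma)\text{''}\qquad(a,\vec\sigma\in H_{\kappa^+}^V).
\]
By the preceding remark, the quantifiers in its recursive definition can be restricted to $H_{\kappa^+}^V$. So for each $\varphi$ it is definable over $H_{\kappa^+}^V$ from $\P_\kappa$. For the same reason, given names $\vec\sigma\in M$, there is a name $\tau\in H_{\kappa^+}^V$ such that $H_{\kappa^+}$ is forced to satisfy $\exists y\,\varphi(y,\vec\sigma)\to\varphi(\tau,\vec\sigma)$. By elementarity there is such a $\tau$ in $M$. The Tarski--Vaught test gives (2).

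(3) Choose sets $x_k\in M$ of function names such that every set of function names in $M$ is included in one of them. We need only $k<\omega$ in case (a), and $k<\kappa$ in case (b). Choose $s^k\in M$ below $s$ and the earlier schemes, with a reading of $x_k$ in $M$. To do so, carry out the proof of Lemma~\ref{le:read} inside $M$, taking $w$ and $w'$ among the ordinals of $M$. That proof uses only $\ZFC^-$ and posets that $M$ computes correctly. At limit stages in case (b), the sequence built so far is in $M$, and we first apply Lemma~\ref{le:bound} in $M$. This removes only a bounded set from the domain.

By Lemmas~\ref{le:capture} and~\ref{le:lift}, $U^*$ is an $M^*$-ultrafilter, and clearly $T_s\in U^*$. Let $\la f_\xi\mid\xi<\kappa\ra\in M^*$ be a sequence of functions from $\kappa$ to the ordinals. It is given by a sequence of function names in $M$, all read by one $s^k$, say with set of coordinates $z$. The associated family $\la B_{\xi,a},g_{\xi,a}\mid\xi<\kappa,\ a\in\A(z)\ra$ from Lemma~\ref{le:capture} is in $M$. If $f_\xi$ is the characteristic function of $X_\xi$, then
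\[
X_\xi\in U^*\iff\exists a\in G(z)\ \ \{\alpha\in B_{\xi,a}\mid g_{\xi,a}(\alpha)=1\}\in U.
\]
Since $U$ is weakly amenable, the set of such $\xi$ is in $M^*$.

(4) By induction on $n$ we have $(U^*)^n\cap M=U^n$. We claim the following for $n\geq1$.
\begin{quote}
For every $\kappa$-sequence in $M^*$ of functions $\kappa^n\to\ORD$, there is $Y\in M$ such that each of the functions equals a member of $Y$ modulo $(U^*)^n$.
\end{quote}
For $n=1$, let $Y$ consist of the $g_{\xi,a}$ above. Now let $\la f_\xi\mid\xi<\kappa\ra\in M^*$ be functions on $\kappa\times\kappa^n$. Apply the claim for $n$ to all the sections $f_\xi(\alpha,\cdot)$, and enumerate the resulting set in $M$ as $\la g_\iota\mid\iota<\kappa\ra$. Let $h_\xi(\alpha)$ be the least $\iota$ with $f_\xi(\alpha,\cdot)=g_\iota$ modulo $(U^*)^n$. By weak amenability, $\la h_\xi\mid\xi<\kappa\ra\in M^*$. The case $n=1$ gives a set $Y'\in M$ of functions $\kappa\to\kappa$ for this sequence. Then the functions $(\alpha,\vec\zeta)\mapsto g_{h(\alpha)}(\vec\zeta)$, for $h\in Y'$, witness the claim for $n+1$.

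By the claim, the natural order-preserving map from the ordinals of an iterate of $(M,U)$ to those of the corresponding iterate of $(M^*,U^*)$ is onto.
\end{proof}

\begin{theorem}\label{th:super}
If $\kappa$ is $\beta$-iterable, strongly Ramsey, or super Ramsey in $V$, then it has the same property in $V[G]$.
\end{theorem}

\begin{proof}
Given $A\of\kappa$ in $V[G]$, take a pair $(M,U)$ witnessing the property in $V$, where $M$ contains $V_\kappa$, $F\restrict\kappa$, and a name for $A$. By Lemma~\ref{le:shrink}, we may assume that $M$ is suitable, and that it satisfies (a) in the iterable case and (b) in the other two. Apply Lemma~\ref{le:transitive} to the trivial scheme. Then $A\in M^*$, and $(M^*,U^*)$ is the required witness.
\end{proof}

\begin{theorem}\label{th:feng}
If $\kappa$ is $\Pi_\beta$-Ramsey in $V$, then it is $\Pi_\beta$-Ramsey in $V[G]$. In particular, Ramseyness and complete Ramseyness are preserved.
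\end{theorem}

\begin{proof}
Let $\cI_\beta$ and $\cJ_\beta$ be Feng's ideals as computed in $V$ and in the extension. We prove by induction on $\beta\geq-2$ that
\begin{equation}\label{eq:ideal}
T_s\notin\cJ_\beta\quad\text{for every scheme $s$ whose domain is not in $\cI_\beta$.}
\end{equation}
For $\beta=-2,-1$ this is Lemma~\ref{le:positive}, and the limit case is immediate. Suppose it holds for the pair $\cI,\cJ$. We prove it for $\cR(\cI)^V$ and $\cR(\cJ)^{V[G]}$.

Let $s$ have domain $S\notin\cR(\cI)$, and let $A\of\kappa$ be in $V[G]$. In $V$, take $(M,U)$ as in the definition of $S\notin\cR(\cI)$, where $M$ contains $V_\kappa$, $F\restrict\kappa$, $s$, and a name for $A$. The ultrafilter $U$ is good because its countable intersections are nonempty. By Lemma~\ref{le:shrink} we may assume case (a) of Lemma~\ref{le:transitive}, and we obtain $M^*$, $U^*$ and $\la s^k\mid k<\omega\ra$. Lemma~\ref{le:bound} gives a scheme $s^\omega\in V$ with domain $S$ below every $s^k$.

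Let $\la X_n\mid n<\omega\ra\in V[G]$ be a sequence from $U^*$. Each $X_n$ includes $B_n\cap T_{s^\omega}$ for some $B_n\in U$. Cover $\{S\}\cup\{B_n\mid n<\omega\}$ by a countable subset of $U$ in $V$, and let $B$ be the intersection of that subset. Then $B\notin\cI$. The inductive hypothesis for $s^\omega\restrict B$ gives $B\cap T_{s^\omega}\notin\cJ$, and so $\bigcap_nX_n\notin\cJ$. As $A\in M^*$ and $T_s\in U^*$, this shows that $T_s\notin\cR(\cJ)$.

Finally, if $\beta\geq0$ and $\kappa\notin\cI_\beta$, then $I\notin\cI_\beta$, because the ultrafilters of suitable models contain $I$. Apply \eqref{eq:ideal} to the trivial scheme.
\end{proof}

\subsection{Games}
Fix $\gamma\leq\kappa$ and regular cardinals $\theta>\kappa$ and $\Theta>\theta,\lambda$. We describe how to find moves for Player~II in the game $\cG^\theta_\gamma(\kappa)$ of $V[G]$ from an auxiliary play of the game $\cG^\Theta_\gamma(\kappa)$ of $V$.

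Suppose that in a non-limit round $i$ Player~I plays $M'_i$ in $V[G]$. Let $x_i\in V$ be a set of at most $\kappa$ function names with values below $\theta$, containing a name for every $f:\kappa\to\ORD$ in $M'_i$.
\begin{itemize}
\item[(i)] By Lemmas~\ref{le:bound} and~\ref{le:read}, choose a scheme $s_i$ with domain $I\setminus(i+1)$ which is below the earlier schemes and reads every name in $x_i$.
\item[(ii)] In the auxiliary game, play a suitable $M_i\prec H_\Theta^V$ that includes the earlier models and has $s_i$ and a reading of $x_i$ as elements.
\item[(iii)] If Player~II answers with $U_i$ there, let $\cF_i=U_i[s_i]$, and answer $M'_i$ with $U'_i=\cF_i\cap M'_i$.
\end{itemize}
In limit rounds take unions of the models, the ultrafilters and the $\cF_k$. Steps (i) and (ii) require the sequence of earlier auxiliary moves and schemes to be in $V$.

\begin{lemma}\label{le:play}
Each $U'_i$ so obtained is an $M'_i$-ultrafilter including the earlier ones. It is good if $U_i$ is good. It is fully normal if the sequence of auxiliary moves and schemes up to round $i$ is in $V$ and $U_i$ is fully normal there.
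\end{lemma}

\begin{proof}
The $\cF_i$ are increasing proper filters, and $U'_i=\cF_i\cap M'_i$ also at limits. By Lemma~\ref{le:capture}, every $f:\kappa\to\ORD$ in $M'_i$ agrees with a function in $M_i$ on a set in $\cF_i$. So Lemma~\ref{le:lift} applies. For full normality at a limit $i$, Lemma~\ref{le:bound} gives a scheme $s$ with domain $I$ and $T_s\setminus(k+1)\of T_{s_k}$ for all non-limit $k<i$. Then $\cF_i\of U_i[s]$.
\end{proof}

\begin{theorem}\label{th:gamma}
If $\gamma\leq\kappa$ and $\kappa$ is $\gamma$-Ramsey, or normal $\gamma$-Ramsey, in $V$, then it has the same property in $V[G]$.
\end{theorem}

\begin{proof}
Suppose Player~I has a winning strategy in $\cG^\theta_\gamma(\kappa)$ in $V[G]$. By the closure of the tails of $\P$, he has one in $V[G\cap\P_\eta]$ for some $\eta>\kappa$. Let $a\wedge t\in\P_\eta$ force that $\dot\tau$ is such a strategy, where $a\in\B_\kappa$ and $t$ is $\kappa$-pure.

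We define in $V$ a strategy for Player~I in $\cG^\Theta_\gamma(\kappa)$. On the side he builds descending $\kappa$-pure conditions $t_i\leq t$, sets $x_i$, and schemes $s_i$. Consider a non-limit round $i$. In any $\P_\eta$-extension, the earlier $U_k$ and $s_k$ determine a play in which Player~I follows $\tau$ and Player~II answers each $M'_k$ with $U_k[s_k]\cap M'_k$. Let $\dot M'_i$ name the next move of $\tau$ if $\tau$ is a strategy and that play is legal so far, and the empty set otherwise. By Lemma~\ref{le:pure} and Corollary~\ref{co:names}, choose $t_i$ below the earlier conditions and choose $x_i$, so that $t_i$ forces every $f:\kappa\to\ORD$ in $\dot M'_i$ to have a name in $x_i$. Now Player~I chooses $s_i$ and plays $M_i$ as in (i) and (ii).

This strategy is not winning, so $V$ has a play according to it that Player~II wins. Let $t'$ be a $\kappa$-pure lower bound of the at most $\kappa$ many $t_i$, and force below $a\wedge t'$. By Lemma~\ref{le:play} and induction on $i$, the ultrafilters $U'_i$ are legal answers to $\tau$ in all rounds. Moreover $U'_\gamma$ is good, and it is fully normal if $U_\gamma$ is. So $\tau$ is defeated, a contradiction.
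\end{proof}

\begin{theorem}\label{th:strategic}
If $\gamma\leq\nu$ and $\kappa$ is strategic $\gamma$-Ramsey in $V$, then it is strategic $\gamma$-Ramsey in $V[G]$.
\end{theorem}

\begin{proof}
Let $\sigma\in V$ be a winning strategy for Player~II in $\cG^\Theta_\gamma(\kappa)$. In $V[G]$, Player~II chooses $x_i$ by Corollary~\ref{co:names} and follows (i)--(iii), using $\sigma$ to obtain $U_i$. As $\P$ is ${<}\nu$-closed, the auxiliary data up to any round $i<\nu$ are in $V$. By Lemma~\ref{le:play}, she meets the requirements of all these rounds. It remains to see that $U'_\gamma$ is good when $\gamma=\nu$.

If $\nu>\omega$, then any countably many members of $U'_\nu$ lie in one fully normal $U'_i$. So they have a common point, and $U'_\nu$ is good.

If $\nu=\omega$, consider in $V$ the pairs $(p,\la g_0,\dots,g_n\ra)$ such that $p$ is a finite play according to $\sigma$, and the $g_k$ are ordinal-valued functions in its last model that descend modulo its last ultrafilter. Order these pairs by proper extension in both coordinates. Since $\sigma$ is winning, there is no infinite chain of extensions in $V$. By the absoluteness of well-foundedness, there is none in $V[G]$. Hence $U_\omega$ is good, although it need not be in $V$. By Lemma~\ref{le:play}, so is $U'_\omega$.
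\end{proof}

This completes the proof of the Main Theorem.

\section{Necessity of the restriction for strategic Ramsey cardinals}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
If $\gamma<\kappa$, apply the Main Theorem with $\nu$ the least infinite regular cardinal $\geq\gamma$. If $\gamma=\kappa$, force with the iteration $\P$ for $\nu=\kappa^+$, which adds no $\kappa$-sequences. Player~II answers $M'_i$ by giving her old strategy a ground model $M_i$ that contains every $f:\kappa\to\ORD$ in $M'_i$, and restricting the reply to $M'_i$. The whole auxiliary play is in $V$, so she wins.
\end{proof}

For part (2) we force over the \emph{$\kappa$-model} $L[\mu]$ in the sense of Kunen, in which $\mu$ is a normal measure on $\kappa$ and $\GCH$ holds. Foreman, Magidor and Zeman~\cite{fmz} obtained non-measurable cardinals with long winning strategies by shooting clubs through the successors of inaccessible cardinals over an inner model. We use a simple iteration of that kind, arranged so that no cofinality preserving extension can contain a normal measure on the old subsets of $\kappa$. Every winning strategy must then branch, and we count the branches, in the manner of Silver~\cite{silver}.

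Two classical facts about $L[\mu]$ are needed.

\begin{lemma}[Kunen]\label{le:kunen}
In an extension of $L[\mu]$, let $j:L[\mu]\to L[j(\mu)]$ have critical point $\kappa$ and be the restriction of a well-founded ultrapower map of an inner model by an ultrafilter on $\kappa$. Then $L[\mu]$ and $L[j(\mu)]$ have the same subsets of $\kappa$, and $\mu=\{X\in P(\kappa)^{L[\mu]}\mid\kappa\in j(X)\}$.
\end{lemma}

\begin{proof}
We use three results of~\cite{kunen}; see also~\cite[\S20]{kanamori}. The model $L[j(\mu)]$ is an iterated ultrapower of $L[\mu]$. Its normal measure is unique. And for any proper class $\Gamma$ of ordinals, every $X\of\kappa$ in $L[\mu]$ is definable there from $\mu$ and members of $\kappa\cup\Gamma$. Let $\Gamma$ be the class of common fixed points of $j$ and the iteration map. It follows that the two maps agree on $P(\kappa)^{L[\mu]}$, and both conclusions hold for the iteration map.
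\end{proof}

\begin{lemma}[Dodd and Jensen]\label{le:cover}
If $W\models\ZFC$ is a cofinality preserving extension of $L[\mu]$, then every infinite set of ordinals in $W$ is covered by a set of the same size in $L[\mu]$.
\end{lemma}

\begin{proof}
The covering lemma of~\cite{dj} applies when $\kappa$ is the least ordinal measurable in an inner model and $0^\dagger$ does not exist. It says that uncountable sets of ordinals are covered by sets of the same size either in $L[\mu]$, or in an extension of $L[\mu]$ by a Prikry sequence for $\mu$. Its hypotheses hold in $W$, since otherwise $L[\mu]$ would be an iterate of a model with a smaller measurable cardinal and $(\kappa^+)^{L[\mu]}$ would be collapsed. There is no Prikry sequence because $\kappa$ is regular. Finally, a countable set is covered by a set of size $\omega_1$ in $L[\mu]$, and hence by a countable initial segment of an enumeration of that set in $L[\mu]$.
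\end{proof}

\subsection{The model}
Let $\alpha$ be inaccessible and $E\of\alpha^+$ a stationary set of ordinals of cofinality $\alpha$. Let $\CC(\alpha,E)$ consist of the closed bounded subsets of $\alpha^+$ all of whose elements of cofinality $\alpha$ are in $E$, ordered by end-extension. This standard poset is ${<}\alpha$-closed, adds no $\alpha$-sequences, and has size $\alpha^+$ if $2^\alpha=\alpha^+$.

Work in $L[\mu]$, and let $j:L[\mu]\to N$ be the ultrapower by $\mu$. For each inaccessible $\alpha<\kappa$, split the ordinals of cofinality $\alpha$ below $\alpha^+$ into two stationary sets $E^0_\alpha$ and $E^1_\alpha$. Let $E^\ell$ be represented by $\alpha\mapsto E^\ell_\alpha$ in the ultrapower. Then $E^0$ and $E^1$ partition the ordinals of cofinality $\kappa$ below $\kappa^+$. One of them is stationary in $L[\mu]$, and by exchanging superscripts we may assume that $E^1$ is.

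Let $\Q$ be the Easton support iteration of length $\kappa$ that forces with $\CC(\alpha,E^0_\alpha)$ at each inaccessible $\alpha<\kappa$. Let $g\of\Q$ be generic, adding clubs $C_\alpha\of\alpha^+$. Then force with $\CC(\kappa,E^1)$ to add a club $C\of\kappa^+$. Note the change of superscript at $\kappa$. Each stationary set is still stationary when it is used, since the forcing before stage $\alpha$ has size at most $\alpha$. From now on let
\[
V=L[\mu][g][C].
\]
For each regular $\delta$, the whole forcing factors as a poset of size at most $\delta$ followed by one that adds no $\delta$-sequences. So it preserves cofinalities and $\GCH$.

\begin{lemma}\label{le:model}
In $V$, $\kappa$ is strategic $\kappa$-Ramsey.
\end{lemma}

\begin{proof}
Let $h\of\Col(\kappa,\kappa^+)$ be generic over $V$, for the ${<}\kappa$-closed collapse. In $V[h]$, the model $N[g]$ is closed under ${<}\kappa$-sequences. The quotient $j(\Q)/g$ is ${<}\kappa$-closed in $N[g]$, and its dense subsets in $N[g]$ number $|j(\kappa^+)|=\kappa$ in $V[h]$. So $V[h]$ contains an $N[g]$-generic filter for it, and $j$ lifts to $L[\mu][g]$. This lift is again an ultrapower map and $\CC(\kappa,E^1)$ adds no $\kappa$-sequences, so the image of its generic filter generates a generic filter~\cite[\S15]{cummings}. Thus $j$ lifts in $V[h]$ to $j:V\to N^*$.

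The forcing from $N[g]$ to $N^*$ adds no subsets of $\kappa$, so $P(\kappa)^{N^*}\of V$. Let $D=\{X\in P(\kappa)^V\mid\kappa\in j(X)\}$. Then $D\cap M\in V$ for every $M\in V$ of size $\kappa$ there. Also, the diagonal intersection of any $\kappa$-sequence in $V$ of members of $D$ is in $D$, and hence is stationary in $V$.

Now argue as in~\cite{hs}. In $V$, Player~II builds a descending sequence of conditions in $\Col(\kappa,\kappa^+)$, the $i$-th deciding $\dot D\cap M_i$, and she plays the value decided. By closure she can continue through all rounds $i<\kappa$, and each $U_i$ is fully normal. Any countably many members of $U_\kappa$ lie in one $U_i$, so $U_\kappa$ is good.
\end{proof}

\subsection{Its extensions}
Let $W\models\ZFC$ be a cofinality preserving extension of $V$ in which $\kappa$ is strategic $\gamma$-Ramsey. There is nothing to prove if $\gamma\leq\omega$, so assume $\omega<\gamma\leq\kappa$. We work in $W$. Fix a winning strategy $\sigma$ for Player~II in $\cG^{\kappa^+}_\gamma(\kappa)$, and a regular cardinal $\delta$ such that either $\delta<\gamma$ or $\delta=\gamma=\kappa$.

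A \emph{position} is a partial play $p$ according to $\sigma$ that has a last completed round, of index less than $\delta$. Its last ultrafilter $U_p$ is fully normal.

\begin{lemma}\label{le:split}
For every position $p$ there are $X\in P(\kappa)^V$ and positions $p_0,p_1$ extending $p$ with $\kappa\setminus X\in U_{p_0}$ and $X\in U_{p_1}$.
\end{lemma}

\begin{proof}
Suppose not, and let $D$ be the set of $X\in P(\kappa)^V$ that belong to $U_q$ for some position $q$ extending $p$. Player~I can put any $\kappa$ many subsets of $\kappa$ into his next model. So $D$ is an ultrafilter on $P(\kappa)^V$, and any $\kappa$ many of its members lie in a single $U_q$. It follows that $D$ is normal for functions in $V$, and that the ultrapower $\pi:V\to V'$ by $D$ is well-founded. As $P(\kappa)^V\of V'\of W$, all three models have the same $\kappa^+$.

By Lemma~\ref{le:kunen}, $D\cap L[\mu]=\mu$. Each $\xi<\kappa^+$ is represented by the same canonical function $f_\xi\in L[\mu]$ in both ultrapowers. Hence
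\[
\xi\in\pi(\la E^0_\alpha\ra)(\kappa)\iff\{\alpha\mid f_\xi(\alpha)\in E^0_\alpha\}\in\mu\iff\xi\in E^0.
\]
So $c=\pi(\la C_\alpha\ra)(\kappa)$ is a club in $\kappa^+$ whose elements of cofinality $\kappa$ are all in $E^0$. The elements of $C$ of cofinality $\kappa$ are all in $E^1$. But $\kappa$ and $\kappa^+$ are regular in $W$, so $c\cap C$ has an element of cofinality $\kappa$, and this element has the same cofinality in $V$ and in $V'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(2)]
By Lemma~\ref{le:model}, it remains to show that $2^\delta=\delta^+$ in $W$ for every $\delta$ as above. By induction, assume this for the regular cardinals below $\delta$. Then a singular $\rho<\delta$ is a strong limit, and Lemma~\ref{le:cover} gives $2^\rho=\rho^{\cf(\rho)}=\rho^+$. Thus $2^{<\delta}=\delta$.

Write $X^1=X$ and $X^0=\kappa\setminus X$. Using Lemma~\ref{le:split}, choose positions $p_u$ and sets $X_u\in P(\kappa)^V$ for $u\in2^{<\delta}$, such that $p_v$ extends $p_u$ when $u\of v$, and
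\[
X_u^\ell\in U_{p_{u^\frown\ell}}\qquad(\ell=0,1).
\]
At limit levels, take the union of the earlier positions and append the limit round. This is a position because $\delta$ is regular and $\sigma$ is winning. By Lemma~\ref{le:cover}, there is a sequence $\la Y_\xi\mid\xi<\delta\ra\in V$ of subsets of $\kappa$ that lists every $X_u$. Fix indices $\xi(u)$ with $X_u=Y_{\xi(u)}$.

We claim that for every $x:\delta\to2$ in $W$ there is $r\in P(\delta)^V$ such that
\begin{equation}\label{eq:code}
x(i)=1\iff\xi(x\restrict i)\in r\qquad\text{for all }i<\delta.
\end{equation}
Such an $r$ determines $x$ by recursion. So the claim gives $2^\delta\leq|P(\delta)^V|=\delta^+$, as required.

Suppose first that $\delta<\gamma$. The positions $p_{x\restrict i}$ form a play according to $\sigma$ through all rounds below $\delta$. Its ultrafilter in round $\delta$ is fully normal and contains the sets $X_{x\restrict i}^{x(i)}$ for $i<\delta$. As $\delta<\kappa$, these sets have a common point $\alpha$. Then $r=\{\xi<\delta\mid\alpha\in Y_\xi\}$ is in $V$ and satisfies \eqref{eq:code}.

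Now suppose that $\delta=\gamma=\kappa$. Here we find the common point in a generic ultrapower. Force over $W$ with the finite plays according to $\sigma$, ordered by extension. By genericity, the union $D$ of the ultrafilters played is an ultrafilter on $P(\kappa)^W$ that is normal for functions in $W$. The ultrapower $\pi:W\to W'$ by $D$ is well-founded. Otherwise, by deciding more and more of a descending sequence, we could build in $W$ an increasing sequence of finite plays $q_n$ and functions $f_n$ with $\{\alpha\mid f_{n+1}(\alpha)<f_n(\alpha)\}\in U_{q_n}$. These sets have empty intersection, whereas the ultrafilter in round $\omega$ of that play is fully normal.

We have $\pi(V)=L[\pi(\mu)][\pi(g)][\pi(C)]$, and the first $\kappa$ stages of $\pi(g)$ are $g$. By elementarity, the remaining stages add no subsets of $\kappa$. So every subset of $\kappa$ in $\pi(V)$ has a nice $\Q$-name in $L[\pi(\mu)]$, and this name is in $L[\mu]$ by Lemma~\ref{le:kunen}. Hence $P(\kappa)^{\pi(V)}\of V$.

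For each $\beta<\kappa$, choose in $W$ a point $b(\beta)\in\bigcap_{i<\beta}X_{x\restrict i}^{x(i)}$, using the full normality of $U_{p_{x\restrict\beta}}$. Then $\alpha=\pi(b)(\kappa)$ belongs to $\pi(X_{x\restrict i}^{x(i)})$ for all $i<\kappa$. So
\[
r=\{\xi<\kappa\mid\alpha\in\pi(Y_\xi)\}
\]
satisfies \eqref{eq:code}. It is definable from $\pi(\la Y_\xi\mid\xi<\kappa\ra)$ and ordinals, so it is in $\pi(V)$, and therefore in $V$.
\end{proof}

\begin{thebibliography}{Cum10}

\bibitem[BG]{bg}
T.~Benhamou and G.~Goldberg.
\newblock Measures that violate the generalized continuum hypothesis.
\newblock arXiv:2503.20094.

\bibitem[CG15]{cg}
B.~Cody and V.~Gitman.
\newblock Easton's theorem for Ramsey and strongly Ramsey cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 166, 2015. arXiv:1209.1133.

\bibitem[CH]{ch}
B.~Cody and P.~Holy.
\newblock Ideal operators and higher indescribability.
\newblock arXiv:2105.01776.

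\bibitem[Cod13]{codywoodin}
B.~Cody.
\newblock Easton's theorem in the presence of Woodin cardinals.
\newblock {\em Arch. Math. Logic}, 52:569--591, 2013.

\bibitem[Cod20]{codyref}
B.~Cody.
\newblock A refinement of the Ramsey hierarchy via indescribability.
\newblock {\em J. Symbolic Logic}, 85, 2020. arXiv:1907.13540.

\bibitem[Cum10]{cummings}
J.~Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of set theory}, pages 775--883. Springer, 2010.

\bibitem[DJ82]{dj}
A.~J. Dodd and R.~B. Jensen.
\newblock The covering lemma for $L[U]$.
\newblock {\em Ann. Math. Logic}, 22:127--135, 1982.

\bibitem[Eas70]{easton}
W.~B. Easton.
\newblock Powers of regular cardinals.
\newblock {\em Ann. Math. Logic}, 1:139--178, 1970.

\bibitem[Fen90]{feng}
Q.~Feng.
\newblock A hierarchy of Ramsey cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 49:257--277, 1990.

\bibitem[FH08]{fh}
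S.-D. Friedman and R.~Honzik.
\newblock Easton's theorem and large cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 154:191--208, 2008.

\bibitem[FMZ]{fmz}
M.~Foreman, M.~Magidor, and M.~Zeman.
\newblock Games with filters I.
\newblock arXiv:2009.04074.

\bibitem[Git11]{gitman}
V.~Gitman.
\newblock Ramsey-like cardinals.
\newblock {\em J. Symbolic Logic}, 76:519--540, 2011.

\bibitem[GJ22]{gj}
V.~Gitman and T.~A. Johnstone.
\newblock Indestructibility properties of Ramsey and Ramsey-like cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 173, 2022.

\bibitem[GW11]{gw}
V.~Gitman and P.~D. Welch.
\newblock Ramsey-like cardinals II.
\newblock {\em J. Symbolic Logic}, 76:541--560, 2011.

\bibitem[HS18]{hs}
P.~Holy and P.~Schlicht.
\newblock A hierarchy of Ramsey-like cardinals.
\newblock {\em Fund. Math.}, 242, 2018. arXiv:1710.10043.

\bibitem[Kan09]{kanamori}
A.~Kanamori.
\newblock {\em The higher infinite}.
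\newblock Springer, second edition, 2009.

\bibitem[Kun70]{kunen}
K.~Kunen.
\newblock Some applications of iterated ultrapowers in set theory.
\newblock {\em Ann. Math. Logic}, 1:179--227, 1970.

\bibitem[Lev95]{levinski}
J.-P. Levinski.
\newblock Filters and large cardinals.
\newblock {\em Ann. Pure Appl. Logic}, 72:177--212, 1995.

\bibitem[Men76]{menas}
T.~K. Menas.
\newblock Consistency results concerning supercompactness.
\newblock {\em Trans. Amer. Math. Soc.}, 223:61--91, 1976.

\bibitem[Mit79]{mitchell}
W.~Mitchell.
\newblock Ramsey cardinals and constructibility.
\newblock {\em J. Symbolic Logic}, 44:260--266, 1979.

\bibitem[NW19]{nw}
D.~S. Nielsen and P.~D. Welch.
\newblock Games and Ramsey-like cardinals.
\newblock {\em J. Symbolic Logic}, 84, 2019. arXiv:1804.10383.

\bibitem[Sil71]{silver}
J.~Silver.
\newblock The independence of Kurepa's conjecture and two-cardinal conjectures in model theory.
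\newblock In {\em Axiomatic set theory}, Proc. Sympos. Pure Math. XIII, Part I, pages 383--390. Amer. Math. Soc., 1971.

\bibitem[SW11]{sw}
I.~Sharpe and P.~D. Welch.
\newblock Greatly Erd\H{o}s cardinals with some generalizations to the Chang and Ramsey properties.
\newblock {\em Ann. Pure Appl. Logic}, 162:863--902, 2011.

\end{thebibliography}

\end{document}
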